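\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Lie}{Lie}
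\DeclareMathOperator{\spn}{span}

\title[Horizontal characterizations of intrinsic graphs]{Horizontal characterizations of uniformly differentiable intrinsic graphs and semigenerated Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which vertical regularity must be added to the horizontal system $D^\phi\phi=\omega$, with $\omega$ continuous, for the intrinsic graph of $\phi$ to be $C^1_{\rm H}$. For hypersurfaces we give the exact answer in every Carnot group: in particular, none is needed if and only if the group is semigenerated. In step $2$ we give the exact answer in every codimension. Our condition is necessary in all steps and codimensions. When it fails, there is an intrinsically differentiable map with continuous intrinsic gradient that is not uniformly intrinsically differentiable.

We also prove that, for hypersurfaces in any Carnot group, broad* solutions are precisely the limits of smooth ones, and that in the Engel group a continuous distributional solution need not be a broad* solution.
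\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\noindent
\begin{tabular}{l p{0.72\textwidth}}
$\G_j$ & The normal subgroup $\exp(V_j\oplus\dots\oplus V_s)$; $\G_2=[\G,\G]$.\\
$x^{(j)}$ & The component of $\log x$ in the layer $V_j$.\\
$\Phi$, $\Sigma$ & Graph map and intrinsic graph of $\phi$.\\
$D^\phi_Z$ & Projected vector field. See \eqref{eq:D}.\\
$H$, $S_l$ & Horizontal tangent and its semigroups. See Definition \ref{def:S}.\\
$\rho$, $\T$ & The homomorphism \eqref{eq:rho} and its kernel.\\
$\cS(F)$ & Semigroup of asymptotic invariance. See Definition \ref{def:SF}.
\end{tabular}

\section{Introduction}

\subsection{An account of the horizontal characterizations of $C^1_{\rm H}$-surfaces}
Let $\G=\W\cdot\LL$ be a splitting of a Carnot group, with $\LL$ horizontal and $k$-dimensional. The intrinsic graph of a continuous map $\phi$ from an open subset of $\W$ to $\LL$ is a $C^1_{\rm H}$-surface, with tangents complemented by $\LL$, exactly when $\phi$ is uniformly intrinsically differentiable (UID), see \cite{ASCV,DD}. One would like to read this property from a first-order system $D^\phi\phi=\omega$ that involves horizontal directions only. In the Heisenberg groups this was achieved in \cite{ASCV,BSC} for $k=1$, and in \cite{Cor} for every $k$.

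Antonelli, Di Donato, Don and Le Donne \cite[Theorem 1.6]{ADDL} proved that, in any Carnot group, $\phi$ is UID if and only if it is a broad* solution with continuous $\omega$ and is little H\"older along \emph{all} the vertical projected vector fields. A geometric form of this statement is due to Kozhevnikov \cite[Theorem 4.3.1]{Koz}. By \cite[Theorem 1.7]{ADDL}, the vertical assumption is superfluous if the step is $2$ and $k=1$. In that setting distributional solutions may be used as well \cite{ADD}. In the Engel group the vertical assumption is needed, by \cite[Example 4.5.1]{Koz}.

These works leave three questions open. For which groups and splittings can the vertical assumption be dropped? Is an intrinsically differentiable (ID) map with continuous intrinsic gradient always UID? Are continuous distributional solutions broad* solutions beyond step $2$? The second question is raised in \cite{ADDL}, where a positive answer is expected, and the third in \cite{ADD}.

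\smallskip
\noindent\textbf{Semigenerated groups}. Our answer to the first question uses a notion from the theory of sets with constant normal \cite{BLD}. Following Le Donne and Moisala \cite{LDM}, $\G$ is \emph{semigenerated} if, for every closed half-space $P$ of the first layer, the closed semigroup generated by $\exp P$ contains $[\G,\G]$. Groups of step $2$ are semigenerated. So are the groups of type $(\star)$ of \cite{Mar}, whose step can be arbitrarily large. By \cite[Theorem 1.2]{LDM}, a group of step $3$ is semigenerated if and only if its Lie algebra has no \emph{Engel-type} quotient, that is, no quotient with a basis $X,Y_1,\dots,Y_n,T_1,\dots,T_n,Z$ whose nontrivial brackets are $[Y_i,X]=T_i$ and $[Y_i,T_i]=Z$.

\subsection{Main theorems}
\textbf{Definitions \& statements}. Let $\g=V_1\oplus\dots\oplus V_s$ be the Lie algebra of $\G$. We write $V_1=W_1\oplus L$, where $L$ is abelian of dimension $k\geq1$, and
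\[
\LL=\exp L,\qquad \W=\exp(W_1\oplus V_2\oplus\dots\oplus V_s).
\]
We fix a basis $(Y_j)$ of $W_1$. Given $U\subseteq\W$ open and $\phi\colon U\to L$ continuous, we set $\Phi(w)=w\exp\phi(w)$ and $\Sigma=\Phi(U)$. The \emph{projected vector field} of $Z\in\Lie(\W)$ is
\begin{equation}\label{eq:D}
D^\phi_Z(w)=\big(\Ad_{\exp\phi(w)}Z\big)_w,\qquad w\in U .
\end{equation}

\begin{defi}[Notions of solution, \cite{ADDL}]\label{def:sol}
Let $\omega\colon U\to\Lin(W_1,L)$ be continuous. The map $\phi$ solves $D^\phi\phi=\omega$
\begin{itemize}
\item in the \emph{broad} sense if $(\phi\circ\gamma)'=\omega(\gamma)Y$ for all $Y\in W_1$ and all integral curves $\gamma$ of $D^\phi_Y$;
\item in the \emph{broad*} sense if every point has a neighborhood $U'$ and a time $T>0$ such that, for all $a\in U'$ and all $j$, some integral curve $\gamma\colon[-T,T]\to U$ of $D^\phi_{Y_j}$ with $\gamma(0)=a$ satisfies $(\phi\circ\gamma)'=\omega(\gamma)Y_j$;
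\item in the \emph{approximate} sense if, around every point, $\phi$ is the uniform limit of $C^1$ maps $\phi_n$ with $D^{\phi_n}_{Y_j}\phi_n\to\omega Y_j$ uniformly, for all $j$.
\end{itemize}
\end{defi}

\begin{defi}[Little H\"older regularity in one direction]\label{def:hold}
Let $Z\in V_d$, $d\ge2$. We say that $\phi$ is \emph{little H\"older along $Z$} if every point has a neighborhood $U'$ and a time $T>0$ such that, for all $a\in U'$, there is an integral curve $\gamma_a\colon[-T,T]\to U$ of $D^\phi_Z$ with $\gamma_a(0)=a$ and
\[
|\phi(\gamma_a(t))-\phi(\gamma_a(t'))|=o(|t-t'|^{1/d})\quad\text{as }|t-t'|\to0,
\]
uniformly in $a,t,t'$.
\end{defi}

\begin{defi}[The semigroups $S_l$]\label{def:S}
Fix $A\in\Lin(W_1,L)$ and a finite, possibly empty, set $\cZ$ of nonzero vectors of $V_2\cup\dots\cup V_s$. Put $H=\{Y+AY:Y\in W_1\}$. For $l\in L\setminus\{0\}$, let $S_l$ be the closed semigroup generated by $\exp(H+[0,\infty)l)$ and by the lines $\exp(\R Z)$, $Z\in\cZ$.
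\end{defi}

\begin{theorem}\label{thm:main}
Let $\G=\W\cdot\LL$, $A$ and $\cZ$ be as above. Consider the following statements.
\begin{itemize}
\item[(a)] $S_l\supseteq[\G,\G]$ for every $l\in L\setminus\{0\}$.
\item[(b)] Every broad* solution of $D^\phi\phi=\omega$ that is little H\"older along the elements of $\cZ$ is UID at each point where $\omega=A$.
\item[(c)] Every ID map with continuous intrinsic gradient that is little H\"older along the elements of $\cZ$ is UID at each point where its intrinsic gradient equals $A$.
\end{itemize}
Then {\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(a)}. The three statements are equivalent in each of the following cases.
\begin{itemize}
\item[(i)] $k=1$.
\item[(ii)] The span of $\cZ$ contains $V_3\oplus\dots\oplus V_s$. In this case {\rm(a)} is equivalent to
\begin{equation}\label{eq:alg}
V_2=[H,H]+\spn(\cZ\cap V_2)+[l,H]\qquad\forall\, l\in L\setminus\{0\}.
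\end{equation}
\item[(iii)] $H\cup\cZ$ generates the Lie algebra $H\oplus[\g,\g]$. In this case all three hold.
\end{itemize}
\end{theorem}

To state the consequences for $\cZ=\emptyset$, we list six properties of a continuous map $\phi$.
\begin{itemize}
\item[(P1)] $\Sigma$ is a co-horizontal $C^1_{\rm H}$-surface with tangents complemented by $\LL$.
\item[(P2)] $\phi$ is UID on $U$.
\item[(P3)] $\phi$ is ID on $U$, with continuous intrinsic gradient.
\item[(P4)] $\phi$ is an approximate solution, for some continuous $\omega$.
\item[(P5)] $\phi$ is a broad solution, for some continuous $\omega$.
\item[(P6)] $\phi$ is a broad* solution, for some continuous $\omega$.
\end{itemize}

\begin{coroll}[Hypersurfaces]\label{cor:hyp}
Properties {\rm(P1)--(P6)} are equivalent for all splittings of $\G$ with $k=1$ and all continuous $\phi$ if and only if $\G$ is semigenerated.
\end{coroll}

\begin{coroll}[Step $2$]\label{cor:step2}
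Let $\G=\W\cdot\LL$ have step $2$, with $k$ arbitrary. Properties {\rm(P1)--(P6)} are equivalent for all continuous $\phi$ if and only if $V_2=[H,H]+[l,H]$ for every complement $H$ of $L$ in $V_1$ and every $l\in L\setminus\{0\}$.
\end{coroll}

In both corollaries, when the condition fails there is a map that is $C^\infty$ outside one point and satisfies (P3)--(P6), but neither (P1) nor (P2). Hence the second question has a negative answer, already for hypersurfaces in the Engel group, and in codimension two in $\mathbb H^1\times\R$.

Our last result concerns $k=1$. We identify $L=\R X$ with $\R$. For $Y\in W_1$, the distribution $D^\phi_Y\phi$ is $\sum_{i\ge0}\frac1{(i+1)!}(\ad_X^iY)(\phi^{i+1})$.

\begin{theorem}\label{thm:dist}
Let $k=1$.
\begin{itemize}
\item[(a)] In every Carnot group, $\phi$ is a broad* solution of $D^\phi\phi=\omega$ if and only if there are $\phi_n\in C^\infty(U)$ with $\phi_n\to\phi$ and $D^{\phi_n}\phi_n\to\omega$ uniformly on compact subsets of $U$. In particular, broad* solutions are distributional solutions.
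\item[(b)] In the Engel group there is a continuous distributional solution of $D^\phi\phi=0$ that is not a broad* solution.
\end{itemize}
\end{theorem}

\noindent\textbf{Comments on the statements}. The sufficiency of the broad* conditions in \cite[Theorem 1.6]{ADDL} is case (iii) of Theorem \ref{thm:main}, with $\cZ$ a basis of $[\g,\g]$. Theorem 1.7 of \cite{ADDL} is the common special case of the two corollaries. Our proofs use neither of these implications. Item (a) of Theorem \ref{thm:dist} removes the vertical assumption from \cite[Corollary 4.12]{ADDL} and gives the global approximation left open, in step $2$, in \cite[Remark 4.14]{ADDL} and \cite{ADD}. Item (b) answers the third question.

Theorem \ref{thm:main} is not a complete classification. If $k\ge2$, $s\geq3$, and neither (ii) nor (iii) applies, we prove that (a) is necessary, but we do not know whether it is sufficient. Nor do we decide whether distributional solutions can be added to the list in semigenerated groups of step at least $3$.

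Several ideas come from earlier work. The link between semigroups and monotone sets is from \cite{BLD,LDM}. Cone conditions for sets with controlled normal, and the mollification of such sets, appear in \cite{MV} for the Heisenberg groups. Proposition \ref{prop:two} extends the argument on colliding characteristics of \cite{ASCV,BSC}. The accumulating bumps of Proposition \ref{prop:counter} are in the spirit of Serapioni's example \cite[Example 2.7]{ADDL}. Section \ref{sub:ci} uses the method of convex integration \cite{Gro,DLS}.

\subsection{Structure of the paper}
Section \ref{sec:prel} collects the known facts that we need. In Section \ref{sec:inv} we attach to a broad* solution a closed semigroup of translations that almost preserve its graph at small scales. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main} and of its corollaries, and Section \ref{sec:appl} some applications. Theorem \ref{thm:dist} is proved in Section \ref{sec:dist}.

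\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}
We denote the dilations by $\delta_r$. We fix a norm $|\cdot|$ on $\g$, and a symmetric subadditive homogeneous norm $\|\cdot\|$ on $\G$, with distance $d(x,y)=\|x^{-1}y\|$ and open balls $B(x,r)$. Elements of $\g$ are regarded as left-invariant vector fields.

We use the following standard facts, see \cite[Section 2]{LDM}. If $S\subseteq\G$ is a closed semigroup containing $e$, its \emph{wedge} $\mathfrak c=\{V\in\g:\exp([0,\infty)V)\subseteq S\}$ is a closed convex cone. Its \emph{edge} $\mathfrak c\cap(-\mathfrak c)$ is a Lie subalgebra, and $\Ad_{\exp Y}\mathfrak c=\mathfrak c$ for every $Y$ in the edge.

\subsection{Intrinsic differentiability}
Given $A\in\Lin(W_1,L)$, let $\rho\colon\G\to L$ be the homomorphism defined by
\begin{equation}\label{eq:rho}
\rho(x)=l-AY\qquad\text{if } x^{(1)}=Y+l,\quad Y\in W_1,\ l\in L .
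\end{equation}
Its kernel is $\T=\exp(H\oplus[\g,\g])$. Every $g\in\G$ can be written as $g=\tau\exp\rho(g)=\exp(\rho(g))\tau'$ with $\tau,\tau'\in\T$. By homogeneity there is $M\ge1$ such that $|\rho(g)|$, $\|\tau\|$ and $\|\tau'\|$ are at most $M\|g\|$.

The map $\phi$ is UID at $a_0$, with intrinsic gradient $A$, if and only if
\begin{equation}\label{eq:uid}
|\rho(p^{-1}q)|=o(\|p^{-1}q\|)\qquad\text{as }p,q\to p_0:=\Phi(a_0),\quad p,q\in\Sigma .
\end{equation}
It is ID at $a_0$, with gradient $A$, if and only if the same holds for $p=p_0$. This is \cite[Proposition 2.22]{ADDL}, where the right-hand side is $o(\|g_\W\|)$, with $g_\W$ the $\W$-component of $g=p^{-1}q$. The two forms agree because $\|g_\W\|\le C\|g\|\le C'(\|g_\W\|+|\rho(g)|)$.

From \cite[Theorems 1.6 and 4.17, Propositions 2.25, 3.27 and 4.15]{ADDL} we take the implications
\begin{equation}\label{eq:known}
\begin{gathered}
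\text{(P1)}\Leftrightarrow\text{(P2)}\Rightarrow\text{(P3)}\Rightarrow\text{(P5)}\Rightarrow\text{(P6)},\\
\text{(P2)}\Rightarrow\text{(P4)}\Rightarrow\text{(P6)} .
\end{gathered}
\end{equation}
They hold for every splitting and preserve $\omega$, which is the intrinsic gradient under (P2) or (P3). Finally, a $C^1$ map is UID, with intrinsic gradient $Y\mapsto D^\phi_Y\phi$, see \cite[Remark 3.25]{ADDL}.

\section{Asymptotic invariance of intrinsic graphs}\label{sec:inv}
In this section, and in Sections \ref{sub:hyp} and \ref{sub:any}, $\phi$ is a broad* solution of $D^\phi\phi=\omega$ that is little H\"older along the elements of $\cZ$. We fix $a_0\in U$ with $\omega(a_0)=A$, and we set $p_0=\Phi(a_0)$ and $\mathcal E=\{Y_j+AY_j\}_j\cup\cZ$. Note that $\Sigma$ is relatively closed in the open set $U\cdot\LL$, and meets each coset $x\LL$ at most once.

\subsection{Lifts of integral curves}
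The first lemma uses only the continuity of $\phi$.

\begin{lem}\label{lem:lift}
Let $\gamma$ be an integral curve of $D^\phi_Z$, and put $\psi(t)=\phi(\gamma(t))-\phi(\gamma(0))$. Then
\[
\Phi(\gamma(t))=\Phi(\gamma(0))\,\eta(t)\exp\psi(t),\quad\text{where}\quad \eta^{-1}\dot\eta=\Ad_{\exp\psi}Z,\quad\eta(0)=e .
\]
If $Z\in V_d$, then $\eta(t)\in\exp(tZ)\G_{d+1}$. If $\psi$ is differentiable, the velocity of $\Phi\circ\gamma$ in the left-invariant frame is $Z+\dot\psi$.
\end{lem}
\begin{proof}
With $a=\gamma(0)$, take $\eta(t)=\exp(-\phi(a))\,a^{-1}\gamma(t)\exp\phi(a)$. All the claims follow from \eqref{eq:D} and the commutativity of $L$.
\end{proof}

\begin{lem}\label{lem:blow}
Let $Z$ be one of the $Y_j$, and $E=Y_j+AY_j$; or let $Z=E\in\cZ$. Let $d$ be the degree of $Z$. For $p=\Phi(a)$ close to $p_0$, let $\gamma$ be the integral curve of $D^\phi_Z$ from $a$ given by Definition \ref{def:sol} or \ref{def:hold}. Then, as $p\to p_0$ and $r\to0$,
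\[
r^{-1}\psi(r^dt)\to t(E-Z),\qquad \delta_{1/r}\big(p^{-1}\Phi(\gamma(r^dt))\big)\to\exp(tE),
\]
uniformly for $t$ in bounded intervals.
\end{lem}
\begin{proof}
The field $D^\phi_Z$ is bounded near $a_0$, so $\gamma(r^dt)\to a_0$. The first limit then follows from the continuity of $\omega$ if $d=1$, and from Definition \ref{def:hold} if $d\ge2$. Put $\psi_r(t)=r^{-1}\psi(r^dt)$ and $\eta_r(t)=\delta_{1/r}\eta(r^dt)$. Then $\eta_r^{-1}\dot\eta_r=\Ad_{\exp\psi_r}Z$. By continuous dependence, $\eta_r\exp\psi_r$ converges to the curve from $e$ with constant velocity $Z+(E-Z)=E$.
\end{proof}

\subsection{The semigroup of asymptotic invariance}

\begin{defi}\label{def:SF}
For a set $F\subseteq\G$ containing $p_0$, let $\cS(F)$ be the set of $g\in\G$ such that $r^{-1}\dist(x\,\delta_rg,F)\to0$ as $r\to0$ and $x\to p_0$, $x\in F$.
\end{defi}

\begin{lem}\label{lem:semi}
The set $\cS(F)$ is a closed semigroup, invariant under dilations. For every $\eps>0$ there is $r_0>0$ with the following property: if $x\in F\cap B(p_0,r_0)$, $g\in\cS(F)$ and $\|g\|<r_0$, then some $x'\in F$ satisfies $d(x',xg)\le\eps\|g\|$.

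Moreover, $\cS(\Sigma)$ contains $\exp\mathfrak e$, where $\mathfrak e$ is the Lie algebra generated by $H\cup\cZ$.
\end{lem}
\begin{proof}
Invariance under dilations is clear. The functions $g\mapsto r^{-1}\dist(x\,\delta_rg,F)$ are $1$-Lipschitz. Hence $\cS(F)$ is closed, and the convergence is uniform on $\cS(F)\cap\{\|g\|=1\}$. This gives the stated property.

Let $g,h\in\cS(F)$. Write $x\,\delta_rg=x'\delta_ro$ with $x'\in F$ and $o\to e$. Then $x'\to p_0$ and
\[
r^{-1}\dist(x\,\delta_r(gh),F)\le r^{-1}\dist(x'\delta_rh,F)+d(oh,h)\to0 .
\]
So $\cS(F)$ is a semigroup. By Lemma \ref{lem:blow}, the edge of $\cS(\Sigma)$ contains $\mathcal E$, and hence $\mathfrak e$.
\end{proof}

\section{The main theorem in arbitrary Carnot groups}\label{sec:main}
We first prove \eqref{eq:uid} in the three cases of Theorem \ref{thm:main}. Each time, we iterate Lemma \ref{lem:semi} at geometrically decreasing scales, so that an approximate statement becomes an exact one. We then construct a singular graph when (a) fails.

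\subsection{Hypersurfaces}\label{sub:hyp}

\begin{prop}\label{prop:hyp}
If $L=\R X$ and $S_X\supseteq[\G,\G]$, then $\phi$ is UID at $a_0$.
\end{prop}
\begin{proof}
Normalize $\|\exp X\|=1$ and identify $L$ with $\R$, so that $\rho$ is real-valued. Consider the epigraph
\begin{equation}\label{eq:epi}
F=\{w\exp(tX):w\in U,\ t\ge\phi(w)\}.
\end{equation}
It is relatively closed in $U\cdot\LL$, with relative boundary $\Sigma$.

\textbf{First step.} We show that $\cS(F)\supseteq\{\rho\ge0\}$. Clearly $X$ belongs to the wedge of $\cS(F)$. Let $E\in\mathcal E$ and $t\in\R$, let $x\in F$ be close to $p_0$, and let $r$ be small. If $y=x\,\delta_r\exp(tE)\notin F$, then $p=x\,\delta_r\exp(t'E)\in\Sigma$ for some $t'$ between $0$ and $t$. Since $y=p\,\delta_r\exp((t-t')E)$, Lemma \ref{lem:blow} gives $\dist(y,\Sigma)=o(r)$. Thus $\mathcal E$ lies in the edge of $\cS(F)$. The wedge is convex, so $\cS(F)\supseteq S_X$. Finally, $S_X\supseteq\exp(H+[0,\infty)X)\cdot[\G,\G]=\{\rho\ge0\}$.

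\textbf{Second step.} Fix $\delta\in(0,1/4)$, let $\eps=\delta/(4M)$, and let $r_0$ be given by Lemma \ref{lem:semi}, with $B(p_0,r_0)\subseteq U\cdot\LL$. We claim that, for $x,y\in B(p_0,r_0/5)$,
\begin{equation}\label{eq:cone}
x\in F,\quad \rho(x^{-1}y)\ge\delta\|x^{-1}y\|\quad\Longrightarrow\quad y\in F .
\end{equation}
Put $r=\|x^{-1}y\|$ and $u=x^{-1}y\exp(-\delta rX)$. Then $\rho(u)\ge0$ and $\|u\|\le2r$. So $xu=x'o$ with $x'\in F$ and $\|o\|\le2\eps r$. The element $g'=(x')^{-1}y=o\exp(\delta rX)$ satisfies
\[
\|g'\|\le(\delta+2\eps)r\le r/2,\qquad \rho(g')\ge(\delta-2M\eps)r=\delta r/2\ge\delta\|g'\| .
\]
We can therefore repeat the argument with $x'$ in place of $x$. We obtain points of $F\cap B(p_0,r_0)$ converging to $y$, and \eqref{eq:cone} follows.

Suppose now that $p,q\in\Sigma\cap B(p_0,r_0/5)$ and $\rho(p^{-1}q)>\delta\|p^{-1}q\|$. For small $t>0$, \eqref{eq:cone} applies to $x=p$ and $y=q\exp(-tX)$. This is absurd, as $y\notin F$. Exchanging $p$ and $q$, we conclude that $|\rho(p^{-1}q)|\le\delta\|p^{-1}q\|$, which proves \eqref{eq:uid}.
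\end{proof}

\subsection{Graphs of arbitrary codimension}\label{sub:any}

\begin{prop}\label{prop:gen}
If $H\cup\cZ$ generates $\Lie(\T)$, then $\phi$ is UID at $a_0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:semi}, $\cS(\Sigma)\supseteq\T$. Fix $\eps<1/(2M)$, and let $p,q\in\Sigma$ be close enough to $p_0$. Write $p^{-1}q=\tau\exp\ell$ with $\tau\in\T$ and $\ell=\rho(p^{-1}q)$. Then $p\tau=p'o$ with $p'\in\Sigma$ and $\|o\|\le\eps\|\tau\|$. Hence $(p')^{-1}q=o\exp\ell=\tau'\exp\ell'$, where $\tau'\in\T$, and both $\|\tau'\|$ and $|\ell'-\ell|$ are at most $M\eps\|\tau\|$.

Iterating, we obtain a Cauchy sequence in $\Sigma$. Its limit $\bar p\in\Sigma$ satisfies $\bar p^{-1}q=\exp\bar\ell$, with $|\bar\ell-\ell|\le2M\eps\|\tau\|$. Since $\Sigma$ is a graph, $\bar\ell=0$. Thus $|\ell|\le2M^2\eps\|p^{-1}q\|$.
\end{proof}

\begin{prop}\label{prop:two}
If the span of $\cZ$ contains $V_3\oplus\dots\oplus V_s$ and \eqref{eq:alg} holds, then $\phi$ is UID at $a_0$.
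\end{prop}
\begin{proof}
Suppose not. Then there are $\delta>0$ and pairs $p\ne q$ in $\Sigma$, arbitrarily close to $p_0$, with $|\rho(p^{-1}q)|\ge\delta r$, where $r=d(p,q)$. We shall move $p$ and $q$ inside $\Sigma$ to two distinct points of one coset of $\LL$.

The constants $C$ depend only on $\G$, the splitting, $A$, $\cZ$ and $\delta$. All the points that we construct lie in $B(p,Cr)$. So Lemmas \ref{lem:blow} and \ref{lem:semi} apply with an error $\eps\in(0,1)$ that we may choose as small as we like, by taking the initial pair close to $p_0$.

\textbf{First step: the first two layers.} Put $\mathfrak e_2=[H,H]+\spn(\cZ\cap V_2)$. By \eqref{eq:alg} and the compactness of the unit sphere of $L$, for all $v\in V_2$ and $\ell\in L\setminus\{0\}$ there is $y\in H$ with
\begin{equation}\label{eq:y}
v+[\ell,y]\in\mathfrak e_2,\qquad |y|\le C|v|/|\ell| .
\end{equation}
For $g=\exp(\ell)\tau$, with $\ell=\rho(g)$ and $\tau\in\T$, set $N(g)=|\tau^{(1)}|+|\tau^{(2)}|^{1/2}$. This depends only on $g$ modulo $\G_3$, and $N(g)\le C_1\|g\|$ for a fixed $C_1$.

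Consider a pair $p,q\in\Sigma$ for which $g=p^{-1}q=\exp(\ell)\tau$ satisfies
\begin{equation}\label{eq:ind}
|\ell|\ge\delta r/2,\qquad N:=N(g)\le C_1r .
\end{equation}
Take $y$ as in \eqref{eq:y}, with $v=\tau^{(2)}$. Then $|y||\ell|\le CN^2$ and $|y|\le CN$. We write $\equiv$ for equality modulo $\G_3$. We have
\[
\exp(-y)\,g\equiv\exp(\ell)\exp(V),\qquad V=\tau^{(1)}-y+\tau^{(2)}+[\ell,y]-\tfrac12[y,\tau^{(1)}] .
\]
Here $V\in H\oplus\mathfrak e_2$ and $\|\exp V\|\le CN$. By Lemma \ref{lem:semi} there are points
\[
p'=p\exp(y)\,o\in\Sigma,\qquad q'=q\exp(-V)\,o'\in\Sigma,
\]
with $\|o\|\le C\eps|y|$ and $\|o'\|\le C\eps N$. Then
\[
g':=(p')^{-1}q'\equiv o^{-1}\exp(\ell)\,o'\equiv\exp(\ell)\,\exp([\ell,o^{(1)}])\,o^{-1}o' ,
\]
and $|[\ell,o^{(1)}]|\le C\eps|\ell||y|\le C\eps N^2$. Consequently
\[
N(g')\le C\sqrt\eps\,N,\qquad|\rho(g')-\ell|\le C\eps N,\qquad d(p,p')+d(q,q')\le CN .
\]
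We iterate this construction from the initial pair. If $\eps$ is small, $N$ is at least halved at each stage, and the total change of $\ell$ is at most $\delta r/2$. So \eqref{eq:ind} persists. In the limit we obtain points $\bar p,\bar q\in\Sigma\cap B(p,Cr)$ with
\begin{equation}\label{eq:lim}
\bar p^{-1}\bar q=\exp(\ell)\,\sigma,\qquad |\ell|\ge\delta r/2,\quad\sigma\in\G_3,\quad\|\sigma\|\le Cr .
\end{equation}

\textbf{Second step: the higher layers.} Choose in $\cZ$ a basis $Z_1,\dots,Z_n$ of $V_3\oplus\dots\oplus V_s$, ordered by increasing degree. Suppose that $\log\sigma\in\spn\{Z_i,\dots,Z_n\}$, and let $d$ be the degree of $Z_i$. Let $-t$ be the coefficient of $Z_i$ in $\log\sigma$, so that $|t|\le Cr^d$. We move $\bar q$ for time $t$ along the lift of the curve of Definition \ref{def:hold} for $Z_i$. By Lemma \ref{lem:lift}, this replaces $\ell$ with $\ell+\psi(t)$, and $\sigma$ with
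\[
\sigma'=\exp(-\psi(t))\,\sigma\,\eta(t)\exp\psi(t)\in\sigma\exp(tZ_i)\,\G_{d+1}.
\]
Hence $\log\sigma'\in\spn\{Z_{i+1},\dots,Z_n\}$. By Lemma \ref{lem:blow}, $|\psi(t)|\le\eps r$ and $\|\sigma'\|\le Cr$.

After $n$ such moves, starting from \eqref{eq:lim}, we have $\sigma=e$ and $|\ell|\ge\delta r/2-n\eps r>0$. Then $\Sigma$ meets $\bar p\,\LL$ twice, a contradiction.
\end{proof}

\subsection{A graph with an isolated singularity}

\begin{prop}\label{prop:counter}
Assume that $S_l\not\supseteq[\G,\G]$ for some $l\in L\setminus\{0\}$. Then there is a continuous map $\phi\colon\W\to L$, of class $C^\infty$ on $\W\setminus\{e\}$, that satisfies {\rm(P3)--(P6)}, is little H\"older along the elements of $\cZ$, has intrinsic gradient $A$ at $e$, and is not UID at $e$.
\end{prop}
\begin{proof}
We work in the homogeneous subgroup $\K=\rho^{-1}(\R l)$, which contains $S_l$ and $\T$. On $\K$ we write $\rho=\theta\,l$, with $\theta$ real-valued.

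\textbf{First step: a monotone profile.} Choose $z\in[\G,\G]\setminus S_l$. Since $S_l$ is closed, there is a symmetric open neighborhood $O$ of $e$ in $\K$ with $z\notin OOS_l$. Take $\chi\in C_c^\infty(O)$, nonnegative and of integral $1$ for the Haar measure of $\K$, and set
\[
u(x)=\int_\K\chi(y)\,\mathbf 1_{\K\setminus OS_l}(y^{-1}x)\,dy .
\]
Then $u\in C^\infty(\K;[0,1])$, $u(e)=0$ and $u(z)=1$. Moreover $u(xg)\le u(x)$ for all $g\in S_l$. Hence, in terms of left-invariant derivatives,
\begin{equation}\label{eq:mono}
lu\le0,\qquad Eu=0\quad\forall E\in H\cup\cZ .
\end{equation}

\textbf{Second step: definition of $\phi$.} Fix $x_0\in\T$ with $\|x_0\|=1$. Fix a smooth $\zeta\colon\K\to[0,1]$, compactly supported in $B(e,1)$ and equal to $1$ on $B(e,1/2)$. For $j\ge1$ and a small $c\in(0,1)$, put
\[
x_j=\delta_{4^{-j}}x_0,\qquad R_j=4^{-j-1},\qquad r_j=cR_j^{s+1}.
\]
The balls $B_j=B(x_j,R_j)$ are pairwise disjoint, accumulate only at $e$, and $\|x\|\ge R_j$ on $B_j$. Define on $\K$
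\[
v(x)=\sum_{j\ge1}r_j\,\zeta\big(\delta_{1/R_j}(x_j^{-1}x)\big)\,u\big(\delta_{1/r_j}(x_j^{-1}x)\big).
\]
This function is continuous, and smooth on $\K\setminus\{e\}$. By \eqref{eq:mono}, only the derivatives of $\zeta$ contribute to $Ev$ and to an upper bound for $lv$. On $B_j$ they contribute $O(r_j/R_j^d)$ for a vector of degree $d\le s$. So, if $c$ is small, for $x\ne e$ and $E\in H\cup\cZ$ we have
\begin{equation}\label{eq:v}
0\le v(x)\le\|x\|^2,\qquad lv(x)\le\tfrac12,\qquad|Ev(x)|\le C|E|\,\|x\| .
\end{equation}
The map $\iota(w)=w\exp(Aw^{(1)})$ is a diffeomorphism from $\W$ onto $\T$. By \eqref{eq:v}, the equation $t=v(\iota(w)\exp(tl))$ has a unique solution $t=f(w)$. The function $f$ is continuous, smooth for $w\ne e$, and $f(e)=0$. We set $\phi(w)=Aw^{(1)}+f(w)\,l$. Its graph is
\[
\Sigma=\{x\in\K:\theta(x)=v(x)\}.
\]

\textbf{Third step: regularity.} On $\Sigma$ we have $|\rho(x)|\le|l|\|x\|^2$. So $\phi$ is ID at $e$, with gradient $A$. Away from $e$, we differentiate $\theta=v$ along the curves of Lemma \ref{lem:lift}. For $Y\in W_1$ and $Z\in\cZ$ we get
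\begin{equation}\label{eq:grad}
D^\phi_Y\phi=AY+\Big(\frac{(Y+AY)v}{1-lv}\circ\Phi\Big)\,l,\qquad D^\phi_Z\phi=\Big(\frac{Zv}{1-lv}\circ\Phi\Big)\,l .
\end{equation}
By \eqref{eq:v}, the intrinsic gradient tends to $A$ at $e$. This proves (P3), and hence (P5) and (P6). Also, $D^\phi_Z\phi$ is bounded on $\W\setminus\{e\}$. Integral curves of $D^\phi_Z$ exist for locally uniform times by Peano's theorem, and they are injective by Lemma \ref{lem:lift}. So they meet $e$ at most once, and $\phi$ is uniformly Lipschitz along them. In particular $\phi$ is little H\"older along $Z$.

Let $\phi_n\in C^\infty(\W)$ be defined in the same way from the $n$-th partial sum of $v$. Then $\phi_n\to\phi$ uniformly, and outside any given neighborhood of $e$ we have $\phi_n=\phi$ for large $n$. Since \eqref{eq:v} and \eqref{eq:grad} hold for the partial sums with the same constant, the intrinsic gradients converge uniformly as well. This proves (P4).

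\textbf{Fourth step: failure of UID.} Since $u(z)=1$ and $u\le1$, there is $t_0\in(0,1]$ with $t_0=u(g)$, where $g=z\exp(t_0l)$. For large $j$, both $x_j$ and $q_j=x_j\,\delta_{r_j}g$ belong to $\Sigma$. They converge to $e$, while
\[
\frac{|\rho(x_j^{-1}q_j)|}{\|x_j^{-1}q_j\|}=\frac{t_0|l|}{\|g\|}>0 .
\]
So \eqref{eq:uid} fails at $e$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (b)$\Rightarrow$(c) follows from \eqref{eq:known}, and (c)$\Rightarrow$(a) from Proposition \ref{prop:counter}. In case (i), (a)$\Rightarrow$(b) is Proposition \ref{prop:hyp}. In case (iii), (b) holds by Proposition \ref{prop:gen}.

In case (ii), observe that $S_l$ is contained in the subgroup with Lie algebra
\[
(H+\R l)\oplus\big([H,H]+\spn(\cZ\cap V_2)+[l,H]\big)\oplus V_3\oplus\dots\oplus V_s .
\]
Hence (a) implies \eqref{eq:alg}, which implies (b) by Proposition \ref{prop:two}.
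\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:hyp} and \ref{cor:step2}]
By \eqref{eq:known}, the six properties are equivalent if and only if (P6)$\Rightarrow$(P2). Take $\cZ=\emptyset$. As $A$ varies, $H$ runs over all the complements of $L$ in $V_1$. For $k=1$, as the splitting varies too, $H+[0,\infty)l$ runs over all the closed half-spaces of $V_1$. Now apply case (i), respectively (ii), of Theorem \ref{thm:main}. When the condition fails, Proposition \ref{prop:counter} gives the counterexample.
\end{proof}

\section{Some applications}\label{sec:appl}
We first show that, for hypersurfaces, the even layers can always be removed from the vertical assumption. We then test Theorem \ref{thm:main} on some groups.

\begin{coroll}
Let $\G$ be any Carnot group and $k=1$. A broad* solution that is little H\"older along a basis of each odd layer $V_3,V_5,\dots$ is UID.
\end{coroll}
\begin{proof}
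Let $L=\R X$, fix any $A$, and let $\cZ$ be the union of these bases. The edge $\mathfrak e$ of $S_X$ contains $H,V_3,V_5,\dots$ Let $d$ be even, and assume inductively that $V_j\subseteq\mathfrak e$ for all $j>d$. For $Y\in\mathfrak e\cap V_{d-1}$, the wedge contains $\Ad_{\exp(tY)}X$, which equals $X+t[Y,X]$ modulo $\mathfrak e$. Dividing by $|t|$ and letting $t\to\pm\infty$, we get $[Y,X]\in\mathfrak e$. Since $V_d=[H+\R X,\mathfrak e\cap V_{d-1}]$, it follows that $V_d\subseteq\mathfrak e$. Hence (a) of Theorem \ref{thm:main} holds.
\end{proof}

\begin{exa}[Higher codimension]
In $\mathbb H^n$ we have $\dim H\ge n$. If $[H,H]=0$, then $H$ is Lagrangian, so $[l,H]\ne0$ for $l\notin H$. Thus Corollary \ref{cor:step2} recovers the broad* characterization of \cite{Cor}.

In $\mathbb H^1\times\R$, with $V_1=\spn\{X,Y,T\}$ and $T$ central, take $L=\spn\{X,T\}$. The condition fails for $H=\R Y$ and $l=T$. So \cite[Theorem 1.7]{ADDL} does not extend to all splittings with $k=2$.

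A group is hypergenerated of order $k$ if every subspace of $V_1$ of codimension $k$ generates a Lie algebra containing $[\g,\g]$. Such groups exist in arbitrarily large step \cite{LNPV}. By case (iii), properties (P1)--(P6) are equivalent there in codimension $k$.
\end{exa}

\begin{exa}[The Engel group]\label{exa:engel}
Let $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$ be the only nontrivial brackets. Take $L=\R X_1$, $W_1=\R X_2$, $\cZ=\emptyset$ and $H=\R(X_2+AX_1)$, with $A\in\R$.

If $A=0$, the identities $\Ad_{\exp(tX_2)}X_1=X_1-tX_3$ and $\Ad_{\exp(tX_3)}X_1=X_1-tX_4$ show that $X_3$, and then $X_4$, belong to the edge. So (a) holds.

If $A\ne0$, an automorphism maps $H$ to $\R X_1$. In the model $X_1=\partial_1$, $X_2=\partial_2+x_1\partial_3+\frac12x_1^2\partial_4$, the coordinate $x_4$ is nondecreasing along $\R X_1+[0,\infty)X_2$. So (a) fails.

Therefore a broad* solution is always UID at the zeros of $\omega$, and every other value of $\omega$ can occur at a singular point. The example in \cite[Example 4.5.1]{Koz} has $\omega\equiv-1$.
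\end{exa}

\section{Approximate and distributional solutions}\label{sec:dist}
In this section $L=\R X$ is identified with $\R$. No assumption on semigroups or on vertical regularity is made.

\subsection{Smooth approximation of broad* solutions}
\begin{proof}[Proof of Theorem \ref{thm:dist}{\rm(a)}]
Approximate solutions are broad* solutions by \eqref{eq:known}. They are distributional solutions because $\phi_n^{i+1}\to\phi^{i+1}$ locally uniformly. Conversely, let $\phi$ be a broad* solution, and let $F$ be its epigraph \eqref{eq:epi}. We regard $\omega_j=\omega Y_j$ as a function on $\Omega=U\cdot\LL$ that is constant on the cosets of $\LL$.

Suppose that $|\omega_j-c|\le\delta$ on an open set $O\subseteq\Omega$, and let $V_\pm=\pm(Y_j+cX)+\delta X$. For $p\in\Sigma\cap O$, let $\gamma$ be the broad* curve of $D^\phi_{Y_j}$ with $\Phi(\gamma(0))=p$. The curve
\[
t\mapsto\Phi(\gamma(\pm t))\exp\big(t(\delta\pm(c-\omega_j(p)))X\big),\qquad t\ge0,
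\]
lies in $F$, and its initial velocity is $V_\pm$ by Lemma \ref{lem:lift}. By the Nagumo--Brezis theorem \cite{Bre}, a relatively closed set is forward invariant under a locally Lipschitz vector field that is tangent to it, in this one-sided sense, at each of its points. Hence $\mathbf 1_F$ is nondecreasing along the integral curves of $V_\pm$ in $O$.

Let $O_n=\exp\{V\in\g:|V|<1/n\}$. Let $\chi_n\geq0$ be smooth, of integral $1$, and positive exactly on $O_n$. Fix a compact set $K\subseteq\Omega$. For large $n$, define near $K$
\[
u_n(x)=\int\chi_n(y)\,\mathbf 1_F(y^{-1}x)\,dy=\int\chi_n(xy^{-1})\,\mathbf 1_F(y)\,dy .
\]
We apply the monotonicity with $c=\omega_j(x)$, on a neighborhood of $\overline{O_n}\,x$. This gives $\delta_n\to0$ such that
\begin{equation}\label{eq:moll}
|Y_ju_n+\omega_jXu_n|\le\delta_nXu_n\qquad\text{on }K .
\end{equation}
In the coordinates $(w,t)\mapsto w\exp(tX)$, the Haar measure is $dw\,dt$ and $X=\partial_t$. So $X\mathbf 1_F$ is the positive measure $\Phi_\#dw$, whose support is $\Sigma$. If $0<u_n(x)<1$, the connected open set $O_nx$ meets $\Sigma$, and thus $Xu_n(x)>0$.

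Given $U'\Subset U$, take $K=\Phi(\overline{U'})\exp([-1,1]X)$. The functions $u_n$ are nondecreasing along $X$, and on every compact subset of $K\setminus\Sigma$ they equal $\mathbf 1_F$ for large $n$. Hence, over $U'$, the set $\{u_n=1/2\}\cap K$ is the graph of a smooth function $\phi_n$, and $\phi_n\to\phi$ uniformly. By Lemma \ref{lem:lift}, $D^{\phi_n}_{Y_j}\phi_n=-Y_ju_n/Xu_n$, evaluated on this graph. By \eqref{eq:moll} it differs from $\omega_j$ by at most $\delta_n$. We conclude by exhausting $U$ and multiplying by cut-off functions.
\end{proof}

\subsection{A distributional solution in the Engel group}\label{sub:ci}
For the splitting of Example \ref{exa:engel}, $\W$ is abelian and $D^\phi_{X_2}=\partial_2+\phi\partial_3+\frac12\phi^2\partial_4$. If we put $\phi(x_2,x_3,x_4)=u(x_2,2x_3,6x_4)$, the equation $D^\phi\phi=0$ becomes
\begin{equation}\label{eq:burg}
\operatorname{div}(u,u^2,u^3)=0\qquad\text{in }\R^3 .
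\end{equation}
Continuous solutions of the analogous equation in $\R^2$ are constant along characteristics \cite{Daf}. In $\R^3$ there is more room, because any three values of the flux lie in a plane. Below, \emph{periodic} means $\Z^3$-periodic, and $G_\sigma(t)=(t,\,t^2+\sigma,\,t^3+3\sigma t)$.

\begin{lem}\label{lem:ci}
Let $\sigma\in\mathbb Q$ and $G=G_\sigma$. Let $a<b$ and $0\le\lambda\le1$ be continuous periodic functions, and $\mathbf m=(1-\lambda)G(a)+\lambda G(b)$. For every $\eps>0$ there are a continuous periodic function $v$ and a smooth periodic field $\mathbf P$, with zero mean and zero divergence, such that
\[
a-\eps\le v\le b+\eps,\qquad|\mathbf m+\mathbf P-G(v)|\le\eps .
\]
\end{lem}
\begin{proof}
Fix a small rational $h\in(0,\eps)$, and let $t_i=ih$. A \emph{state} is a family $\pi=(\pi_i)_{i\in\Z}$ of nonnegative continuous periodic functions with sum $1$, such that $\pi_i(x)=0$ unless $a(x)-h\le t_i\le b(x)+h$. Only finitely many indices occur. The \emph{moment} of $\pi$ is $\mathbf M=\sum_i\pi_iG(t_i)$. Its \emph{width} is the largest $j-i$ for which $\pi_i\pi_j\not\equiv0$.

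With $\Lambda_i(t)=(1-|t/h-i|)_+$, the state $\pi_i=(1-\lambda)\Lambda_i(a)+\lambda\Lambda_i(b)$ satisfies $|\mathbf M-\mathbf m|\le\eps/3$ if $h$ is small. For such small $h$, any state of width at most $1$ satisfies $|\mathbf M-G(v)|\le\eps/3$, with $v=\sum_i\pi_it_i$. It is therefore enough to prove the following claim.

\emph{Let $\pi$ have width at most $N$, with $N\ge2$, and let $j=i+N$. There are a state $\pi'$ and a field $\mathbf P$ as in the statement such that $|\mathbf M+\mathbf P-\mathbf M'|$ is as small as we like, $\pi'_i\pi'_j\equiv0$, and for every $x$ the support of $\pi'(x)$ lies in the convex hull of the support of $\pi(x)$.}

Indeed, by the last property, the width stays at most $N$, and a pair of indices at distance $N$ that has been separated stays separated. So finitely many applications lower the width by one, and finitely many more reduce it to at most $1$.

To prove the claim, denote by $e_n$ the unit mass at the index $n$. Let $c$ be the piecewise affine path on $[0,1]$ that runs from $e_i$ to $e_{i+1}$ and then to $e_j$. For $\kappa\in(0,1/2)$, $\beta\in[0,1]$ and $y\in\R$, put
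\[
\Gamma(\beta,y)=\min\Big\{1,\ \kappa^{-1}\big(\beta-2(1-\kappa)\dist(y,\Z)\big)_+\Big\}.
\]
Then $\Gamma(0,\cdot)=0$ and $\Gamma(1,\cdot)=1$. In each period, $\Gamma(\beta,\cdot)$ equals $1$ on a set of measure at least $\beta-\kappa$, and $0$ on a set of measure at least $1-\beta-2\kappa$. Define
\[
\widetilde\pi(x,y)=\pi-\pi_ie_i-\pi_je_j+(\pi_i+\pi_j)\,c\Big(\Gamma\Big(\frac{\pi_j}{\pi_i+\pi_j},y\Big)\Big),
\]
where the last term is $0$ if $\pi_i+\pi_j=0$. This is continuous, $\widetilde\pi_i\widetilde\pi_j\equiv0$, and $\widetilde\pi=\pi$ wherever $\pi_i\pi_j=0$. So the condition on the supports holds.

The field $\Delta(x,y)=\sum_n(\widetilde\pi_n-\pi_n)G(t_n)$ has average $O(\kappa)$ in $y$. The points $G(t_i)$, $G(t_{i+1})$, $G(t_j)$ are rational, so their differences are orthogonal to some $\xi\in\Z^3\setminus\{0\}$. Hence $\Delta$ takes values in $\xi^\perp$. Subtracting the average, mollifying and integrating in $y$, we find a smooth $\Theta(x,y)\in\xi^\perp$, periodic in both variables, with $\partial_y\Theta=\Delta+O(\kappa)$. For a large integer $\nu$, put
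\[
\pi'(x)=\widetilde\pi(x,\nu\,\xi\cdot x),\qquad
\mathbf P(x)=\frac1{\nu|\xi|^2}\operatorname{curl}\big(\Theta(x,\nu\,\xi\cdot x)\times\xi\big).
\]
Since $\xi\times(\partial_y\Theta\times\xi)=|\xi|^2\partial_y\Theta$, we have $\mathbf P=\partial_y\Theta(x,\nu\,\xi\cdot x)+O(1/\nu)$. Thus $\mathbf P=\mathbf M'-\mathbf M+O(\kappa)+O(1/\nu)$. We choose first $\kappa$ and then $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}{\rm(b)}]
Every $\mathbf m\in\R^3$ can be written uniquely as
\[
\mathbf m=(\mu,\ \mu^2+V,\ \mu^3+3\mu V+K).
\]
The point $G_\sigma(t)$ has $(\mu,V,K)=(t,\sigma,0)$. More generally, the average of $G_\sigma$ against a probability measure with mean $\mu$, variance $\tau$ and third central moment $K$ has coordinates $(\mu,\tau+\sigma,K)$.

Starting from $\mathbf m_0\equiv(0,1,0)$, we construct smooth periodic divergence-free fields $\mathbf m_n$, all with mean $(0,1,0)$, whose coordinates satisfy
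\begin{equation}\label{eq:iter}
|V_n-4^{-n}|\le4^{-n-1},\qquad|K_n|\le8^{-n},\qquad|\mu_{n+1}-\mu_n|\le4\cdot2^{-n}.
\end{equation}
Given $\mathbf m_n$, put $\sigma=4^{-n-1}$ and $\tau=V_n-\sigma\in[4^{-n}/2,4^{-n}]$. Let $t_-<0<t_+$ be the roots of $t^2-(K_n/\tau)t-\tau$. Then $|t_\pm|\le|K_n|/\tau+\sqrt\tau\le3\cdot2^{-n}$. The probability measure on $\{t_-,t_+\}$ with mean $0$ has second moment $\tau$ and third moment $K_n$. Therefore
\[
\mathbf m_n=(1-\lambda)G_\sigma(\mu_n+t_-)+\lambda G_\sigma(\mu_n+t_+),\qquad\lambda=\frac{-t_-}{t_+-t_-}.
\]
We apply Lemma \ref{lem:ci} and set $\mathbf m_{n+1}=\mathbf m_n+\mathbf P$. This field is $\eps$-close to $G_\sigma(v)$, where $|v-\mu_n|\le3\cdot2^{-n}+\eps$. So \eqref{eq:iter} is preserved if $\eps$ is small.

By \eqref{eq:iter}, $\mu_n$ converges uniformly to a continuous periodic function $u$, and $\mathbf m_n\to(u,u^2,u^3)$ uniformly. Hence $u$ solves \eqref{eq:burg}. It is not constant, because $u$ has mean $0$ and $u^2$ has mean $1$.

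Suppose that the corresponding $\phi$ is a broad* solution of $D^\phi\phi=0$. Then $u$ is constant, near each $x$, on the line through $x$ with direction $(1,2u(x),3u(x)^2)$. By continuity and connectedness, it is constant on the whole line. The range of $u$ is a nontrivial interval, so we may choose $x$ with $u(x)$ transcendental. That line is dense modulo $\Z^3$, so $u$ is constant, a contradiction.
\end{proof}

\end{document}
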